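\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}

\title{Multiplicative Chaos and Power Laws on Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the right tail of the total mass
$$M=\int e^{\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2}\,\mu(dx)$$
of Gaussian multiplicative chaos, where $X$ is a log-correlated field and the reference measure $\mu$ may be singular, multifractal or random. The known precise asymptotics concern measures with a density.

Our main result applies whenever the $L^q$ spectrum $\tau$ of $\mu$ exists and meets the parabola $\gamma^2q(q-1)/2$ at a point $p>1$. It shows that $\PP(M>t)$ is regularly varying with index $-p$ and gives an asymptotic formula in terms of the blow-ups of $\mu$. For self-similar measures with the open set condition we deduce $\PP(M>t)\sim Ct^{-p}$ in the whole subcritical phase, including the lattice case. For the exit time of Liouville Brownian motion we obtain the tail $C(\log t)^{4/\gamma^2-1}t^{-4/\gamma^2}$, with $C$ in closed form.
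\end{abstract}

\section{Introduction}

Gaussian multiplicative chaos, introduced by Kahane \cite{Kahane}, is the random measure formally written as
\begin{equation}\label{eq:chaos}
e^{\gamma X(x)-\frac{\gamma^2}{2}\E X(x)^2}\mu(dx),\qquad \E X(x)X(y)=K(x,y)=-\log|x-y|+f(x,y).
\end{equation}
We are interested in the probability that its total mass $M$ is large. When $\mu$ is Lebesgue measure on a bounded open subset of $\mathbb R^d$, possibly with a continuous density, the work of Barral and Jin \cite{BJ}, Rhodes and Vargas \cite{RV} and Wong \cite{Wong} shows that $\PP(M>t)\sim Ct^{-2d/\gamma^2}$. Their proofs rely on the scaling of Lebesgue measure. The chaos itself is defined for much more general $\mu$, and fractal reference measures are needed in applications; see Section~\ref{ss:lbm}. The left tail of $M$ for general $\mu$ was studied in \cite{GHSS}. To our knowledge, the precise right tail has remained open for fractal measures, even for the middle-thirds Cantor measure. We determine it for every measure whose $L^q$ spectrum exists and satisfies the subcriticality condition stated in Section~\ref{ss:measure}.

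Section~\ref{S.model} describes the model and attaches to $\mu$ an explicit sum $T(t)$ of lognormal probabilities, indexed by the tree of dyadic cubes. Section~\ref{S.moments} identifies the terms that dominate this sum and gives moment bounds for the chaos in a cube.

The main result is Theorem~\ref{T.main} in Section~\ref{S.general}. It states that $\PP(M>t)$ is regularly varying, is comparable to $T(t)$, and is asymptotic to an average of a universal functional over the blow-ups of $\mu$. No scaling or separation property is assumed. The proof expands the tail over scales by It\^o's formula. The key estimate, Lemma~\ref{L.cross}, shows that a large total mass is carried by one small ball. It bounds the interaction between separated cubes by moments of order strictly below the critical one. A Gaussian local limit computation then evaluates the contribution of each scale.

Section~\ref{S.ss} treats self-similar measures. Theorem~\ref{T.ss} gives a pure power law under the open set condition. For the Cantor measure the exponent is $2\log2/(\gamma^2\log3)$, and there is no log-periodic factor. Section~\ref{S.bm} treats the Brownian occupation measure, for which Theorem~\ref{T.lbm} shows that a logarithmic correction appears. The technical lemmas are proved in Section~\ref{S.proofs}.

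\subsection{Liouville Brownian motion}\label{ss:lbm}

Liouville Brownian motion \cite{GRV,Ber15} is the natural diffusion of Liouville quantum gravity. It is a planar Brownian motion $B$, independent of $X$, time-changed by the inverse of the clock
$$u\longmapsto\int_0^u e^{\gamma X(B_v)-\frac{\gamma^2}{2}\E X(B_v)^2}\,dv ,$$
where the expectation is over $X$ only. Its exit time from a bounded domain is therefore the mass $M$ in \eqref{eq:chaos}, with $\mu$ the occupation measure of $B$ before it leaves the domain. This measure is random and singular. Moment bounds for the clock are given in \cite{GRV}; Theorem~\ref{T.lbm} gives the exact tail of the exit time.

\section{Model Description}\label{S.model}

\subsection{The reference measure}\label{ss:measure}

Fix $\gamma>0$, an open set $U\subset\mathbb R^d$ and a compact set $\Lambda\subset U$. Let $X$ be a centered Gaussian field on $U$ with covariance \eqref{eq:chaos}, where $f$ is continuous on $U\times U$. Let $\mu$ be a finite measure on $\Lambda$. It may be random, in which case it is independent of $X$. We assume that its total mass $|\mu|$ has positive mean and finite moments of all orders. We write $\E_\mu$ for expectation given $\mu$. Balls are closed. The constants $c,C>0$ may change from line to line and never depend on $t$ or on the scale.

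Let $\D_n$ be the half-open dyadic cubes of side $2^{-n}$, and put $s_n=n\log2$. For $s\ge0$, the level $n=n(s)$ is defined by $s_n\le s<s_{n+1}$. Set
$$\xi(\theta)=\frac{\gamma^2}{2}\theta(\theta-1),\qquad \tau(\theta)=-\lim_{n\to\infty}\frac1{s_n}\log\E\sum_{Q\in\D_n}\mu(Q)^\theta .$$

\medskip\noindent{\bf Assumption A.} {\it There is $p>1$ such that the limit $\tau$ exists in a neighborhood of $p$ and $\tau(p)=\xi(p)$.}\medskip

This assumption is in force throughout, and $\xi$ without an argument means $\xi(p)$. If $\tau$ exists on $[1,\infty)$, then it is concave, $\tau(1)=0$ and $\tau(\theta)\le d(\theta-1)$. In that case $p$ exists, and is unique, exactly when $\gamma^2<2\tau'(1+)$.

We use the following construction \cite{Ber17}, \cite[Chapter 3]{BP}. If $\iint|x-y|^{-\alpha}\mu(dx)\mu(dy)<\infty$ for some $\alpha>\gamma^2/2$, then the masses obtained by mollifying $X$ converge in $L^1$. For $\gamma^2/2<\alpha<\gamma^2p/2$, Assumption A and Markov's inequality give
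$$\sum_n\E\sum_{Q\in\D_n}\mu(Q)1_{\{\mu(Q)>2^{-\alpha n}\}}<\infty.$$
Hence $\mu$ is a.s.\ an increasing limit of restrictions that satisfy the energy condition. Since the mollified chaos has mean $\mu$, the $L^1$ convergence extends to $\mu$. This defines $M$.

Let $W_s=\exp(\gamma\sqrt s\,\mathcal N-\gamma^2s/2)$, where $\mathcal N$ is standard normal and independent of $\mu$. Thus $\E W_s^\theta=e^{\xi(\theta)s}$. Define
\begin{equation}\label{eq:T}
H(s,m,t)=\PP(mW_s>t),\qquad T(t)=\E\sum_{n\ge0}\sum_{Q\in\D_n}H(s_n,\mu(Q),t).
\end{equation}

\subsection{Connection with a martingale in the scale}

Fix a smooth, radial, positive definite function $k\ge0$ supported in the unit ball, with $k(0)=1$. Put
$$K^*_s(z)=\int_0^sk(e^uz)\,du,\qquad V(z)=\int_0^\infty\bigl(1-k(e^{-u}z)\bigr)du .$$
Then $K^*_\infty(z)=-\log|z|-c_k+V(z)$, where $c_k$ is the value of $V$ on the unit sphere. So $h(x,y)=K(x,y)-K^*_\infty(x-y)$ is continuous, and $h(x,x)=f(x,x)+c_k$.

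Call $K$ \emph{layered} if, for some $n_0$, the kernel $K^*_{s_{n_0}}(x-y)+h(x,y)$ is smooth and positive definite near $\Lambda$. We may always increase $n_0$, and we take it so large that $s_{n_0}\ge1+2\sup_{\Lambda^2}|h|$.

\begin{lem}\label{L.layer}
For every $\epsilon>0$ there is a layered kernel within $\epsilon$ of $K$, uniformly near $\Lambda$.
\end{lem}

\begin{proof}
Let $[\cdot]$ denote convolution in both variables with a smooth probability density $\vartheta$ of small support. The kernel $K_0=[K]+K^*_s-[K^*_s]$ is smooth. It is positive definite, because $K^*_s-[K^*_s]$ has spectral density $\widehat{K^*_s}(1-|\hat\vartheta|^2)\ge0$. Moreover,
$$K_0+(K^*_\infty-K^*_s)-K=([h]-h)+[K^*_\infty-K^*_s].$$
Choose $\vartheta$ to make the first term small. The second tends to zero uniformly as $s=s_{n_0}\to\infty$, since $\|K^*_\infty-K^*_s\|_{L^1}\to0$.
\end{proof}

A layered field can be realized as the limit of fields $X_s$, $s\ge s_{n_0}$, that have independent increments in $s$ and covariance $K^*_s(x-y)+h(x,y)$. Write
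$$w_s(x)=e^{\gamma X_s(x)-\frac{\gamma^2}{2}\E X_s(x)^2},\qquad M_s(dx)=w_s(x)\mu(dx),$$
and let $M_s$ also denote the total mass. Conditioning the mollified masses on $\mu$ and $(X_u)_{u\le s}$ shows that $M_s$ is the conditional expectation of $M$. Hence $M_s\to M$ in $L^1$. By It\^o's formula, for smooth $\varphi$ of polynomial growth,
\begin{equation}\label{eq:ito}
\frac{d}{ds}\E\varphi(M_s)=\frac{\gamma^2}{2}\E\Bigl[\varphi''(M_s)\iint k(e^s(x-y))M_s(dx)M_s(dy)\Bigr].
\end{equation}
We also have
\begin{equation}\label{eq:S}
cS_s\le\iint k(e^s(x-y))M_s(dx)M_s(dy)\le CS_s,\qquad S_s=\sum_{Q\in\D_{n(s)}}M_s(Q)^2 .
\end{equation}
The upper bound holds because only equal or adjacent cubes interact. For the lower bound, split each cube into boundedly many subcubes on which the integrand is at least $1/2$, and use the Cauchy--Schwarz inequality.

\subsection{Related work}

Power tails for cascades on trees go back to Guivarc'h \cite{Gui} and Liu \cite{Liu}. Goldie's implicit renewal theorem \cite{Goldie} was extended to trees by Jelenkovi\'c and Olvera-Cravioto \cite{JOC}. We use the renewal argument of their Theorem 4.1 in Section~\ref{S.ss}. Lemma~\ref{L.cross} follows the principle, used there and in \cite{BJ}, that mixed terms of a recursive sum need only subcritical moments.

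For Gaussian chaos, \cite{BJ} treats the kernel $-\log|x-y|$ on an interval. The paper \cite{RV} treats the planar free field by rooting the chaos at a point, and identifies the constant with the Liouville reflection coefficient. Wong \cite{Wong} covers all dimensions and a general class of kernels. We use Kahane's interpolation formula as he does, to pass between nearby kernels. Lemma~\ref{L.layer} is an approximate version of the decompositions in \cite{JSW}. Huang and Liu \cite{HL} study the tail in the presence of a boundary singularity. For singular $\mu$, negative moments are obtained in \cite{GHSS} and the critical chaos is constructed in \cite{Lacoin}. Stochastic calculus in the scale parameter is a standard tool in this area. The sum \eqref{eq:T} is a distributional analogue of the dyadic energy in Wolff's inequality \cite{HW}.

\section{Lognormal sums and moments}\label{S.moments}

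This section states the estimates needed later. Their proofs are in Section~\ref{ss:proofs3}. For $s,m>0$ we have
\begin{equation}\label{eq:q}
H(s,m,t)=\PP(\mathcal N>\gamma q\sqrt s),\qquad q=q(s,m,t)=\frac12+\frac{\log(t/m)}{\gamma^2s}.
\end{equation}
Let $c_0=1/(2\xi(p+1))$ and $0<\zeta<1$. Call $(s,m)$ \emph{typical} if $s\ge c_0\log t$ and $|q-p|\le\zeta$. Define
$$b(s,m,t)=\begin{cases}(m/t)^{p+1}e^{\xi(p+1)s},&s<c_0\log t,\\ (m/t)^pe^{\xi(p) s-\gamma^2\zeta^2s/2},&s\ge c_0\log t.\end{cases}$$
In integrals over $(x,s)$, the letter $m$ always stands for $\mu(B(x,Le^{-s}))$, where $L\ge1$ is fixed.

\begin{lem}\label{L.typical}
(a) $T(t)\le C_\theta t^{-\theta}$ for $t>0$ and $1<\theta<p$. Also, $T(t)=t^{-p+o(1)}$ as $t\to\infty$.

(b) If $(s,m)$ is not typical, then $H(s,m,t)\le\min_{0\le\theta\le p+1}(m/t)^\theta e^{\xi(\theta)s}\le b(s,m,t)$.

(c) One can let $\zeta=\zeta(t)\downarrow0$ so slowly that
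$$\E\sum_n\sum_{Q\in\D_n}b(s_n,\mu(Q),t)+\E\int_0^\infty\!\!\int\frac{b(s,m,t)}m\,\mu(dx)\,ds=o(T(t)).$$
\end{lem}

From now on $\zeta$ is chosen as in (c). On typical pairs, $s\to\infty$ and $q\to p$ uniformly as $t\to\infty$. Fix
$$a=\frac{1+\min(p,2)}2,\qquad a_1=\max(a,p-1),\qquad \delta=\frac{\gamma^2(p-1)(p-a_1)}4 .$$
Then $1<a\le a_1<p$ and $a<2$. For a small $\eta\in(0,a-1)$, to be fixed in Lemma~\ref{L.moments}, let
$$\Phi(u)=\min(u^{p-\eta},u^{p+\eta}).$$
Note that $\Phi(u)/u$ is increasing, that $\Phi(u)\ge1_{\{u>1\}}$, and that
\begin{equation}\label{eq:Phi}
\Phi(u)\Phi(v)\le\Phi(uv)\le\Phi(u)\max(v^{p-\eta},v^{p+\eta}).
\end{equation}

\begin{lem}\label{L.regvar}
The function $T$ is regularly varying with index $-p$. For large $t$,
$$\sum_n\sum_{Q\in\D_n}\E\Phi\bigl(\mu(Q)W_{s_n}/t\bigr)\le CT(t),\qquad \E\int_0^\infty\!\!\int\frac{H(s,m,t)}m\,\mu(dx)\,ds\le C_LT(t).$$
\end{lem}

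In the next two lemmas $K$ is layered. The first allows us to replace the field on a small ball by a single lognormal variable.

\begin{lem}\label{L.osc}
Let $x\in\Lambda$, $s\ge s_{n_0}$ and $n=n(s)$. Let $\overline w$ and $\underline w$ be the supremum and infimum of $w_s$ on $B(x,Le^{-s})\cap\Lambda$. With constants depending on $L$:

(a) $\E\Phi(\lambda\overline w)\le C\,\E\Phi(\lambda W_{s_n})$ for all $\lambda>0$;

(b) $\E[\overline w^{\,\theta+1}/\underline w]\le Ce^{\xi(\theta)s}$ for $0\le\theta\le p+1$;

(c) $\PP(m\underline w>t)\ge cH(s_n,m,t)$ if $t$ is large and $m$ is a number for which $(s_n,m)$ is typical.
\end{lem}

For $j\ge n_0$ and $s\ge s_j$, let $M^j_s=(w_s/w_{s_j})\mu$ be the chaos built from the scales between $s_j$ and $s$. Its moments on a cube $P\in\D_j$ are controlled by the quantity $\rho(P)\ge\mu(P)$ defined by
$$\rho(P)^p=\sup_{i\ge0}\;2^{(\xi-\delta)i}\sum_{Q\in\D_{j+i},\,Q\subset P}\mu(Q)^p .$$

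\begin{lem}\label{L.moments}
There is $\kappa>0$ such that, for $P\in\D_j$ and $n(s)=j+i$,
$$\sum_{Q\in\D_{j+i},\,Q\subset P}\E_\mu M^j_s(Q)^a\le C2^{-\kappa i}\rho(P)^a,\qquad \E_\mu M^j_s(P)^\theta\le C\rho(P)^\theta\quad(0<\theta\le a_1).$$
If $\eta$ is small enough, then $\sum_j\sum_{P\in\D_j}\E\Phi(\rho(P)W_{s_j}/t)\le CT(t)$ for large $t$.
\end{lem}

\section{The case of a general measure}\label{S.general}

Let $Y$ be the continuous centered Gaussian field on $\mathbb R^d$ with covariance $V(z)+V(z')-V(z-z')$. It is the limit of the rescaled increments of $X_s$; see Section~\ref{ss:proofs4}. For a finite measure $\nu$ with compact support, define
$$\mathcal E(z)=e^{\gamma Y(z)-\gamma^2pV(z)},\qquad \Theta(\nu)=\E\Bigl[\Bigl(\int\mathcal E\,d\nu\Bigr)^{p-2}\int k\,\mathcal E\,d\nu\Bigr],$$
with $\Theta(0)=0$. This functional is homogeneous of degree $p-1$ and invariant under orthogonal maps. On measures carried by $B(0,L)$ it is weakly continuous and satisfies $\Theta(\nu)\le C_L|\nu|^{p-1}$.

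Let $\mu_{x,s}$ be the probability measure on $B(0,L)$ obtained by restricting $\mu/m$ to $B(x,Le^{-s})$ and applying the map $y\mapsto e^s(y-x)$. Set
\begin{equation}\label{eq:I}
I_L(t)=\xi\;\E\int_0^\infty\!\!\int e^{\xi h(x,x)}\,\Theta(\mu_{x,s})\,\frac{H(s,m,t)}m\,\mu(dx)\,ds .
\end{equation}

\begin{thm}\label{T.main}
Under Assumption A, $\PP(M>t)$ is regularly varying with index $-p$, and
$$cT(t)\le\PP(M>t)\le CT(t)$$
for large $t$. Furthermore,
$$\lim_{L\to\infty}\limsup_{t\to\infty}\Bigl|\frac{\PP(M>t)}{I_L(t)}-1\Bigr|=0 .$$
\end{thm}

{\sc Remarks:} (i) The field enters \eqref{eq:I} only through the diagonal values of $f$. (ii) The slowly varying factor need not be asymptotically constant, as Theorem~\ref{T.lbm} shows. (iii) We do not treat critical chaos, or measures whose spectrum fails to exist near $p$.

\begin{cor}
(a) Let $\mu$ be a self-similar or self-conformal measure, with arbitrary overlaps, and let $\gamma^2<2\tau'(1+)$. Then $\PP(M>t)$ is regularly varying with index $-p$.

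(b) Let $\mu$ be deterministic, with $cr^\alpha\le\mu(B(x,r))\le Cr^\alpha$ for $x$ in its support and $r\le1$. If $\gamma^2<2\alpha$, then $\PP(M>t)\asymp t^{-2\alpha/\gamma^2}$.
\end{cor}

\begin{proof}
For (a), the limit $\tau(\theta)$ exists for all $\theta>0$ by \cite{PS}. In (b), $\tau(\theta)=\alpha(\theta-1)$ and $p=2\alpha/\gamma^2$. By regular variation, $T(t)\asymp\sum_n2^{\alpha n}\PP(2^{-\alpha n}W_{s_n}>t)$. Tilting by the $p$th power turns this sum into $t^{-p}\sum_n\E[e^{-p(Z_n-\log t)};Z_n>\log t]$, where $Z_n$ is a Gaussian random walk with positive drift. The last sum has a positive finite limit by the renewal theorem.
\end{proof}

The proof of the theorem needs two more lemmas, both for layered $K$. They are proved in Section~\ref{ss:proofs4}. For $Q\in\D_n$ and $0\le\ell\le n-n_0$, let $Q^\ell$ be the union of the ancestor of $Q$ in $\D_{n-\ell}$ and the cubes of $\D_{n-\ell}$ adjacent to that ancestor. Define
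$$N(t)=\int_{s_{n_0}}^\infty\sum_{Q\in\D_{n(s)}}\PP(M_s(Q^0)>t)\,ds,$$
$$U_\ell(t)=\int_{s_{n_0+\ell}}^\infty\sum_{Q\in\D_{n(s)}}\E\bigl[(M_s(Q)/t)^a;\;M_s(\mathbb R^d\setminus Q^\ell)>t\bigr]ds .$$

\begin{lem}\label{L.cross}
For large $t$ and all $\ell\ge0$, we have $N(t)\le CT(t)$ and $U_\ell(t)\le C2^{-\kappa\ell/2}T(t)$.
\end{lem}

A \emph{test function} is a smooth $\varphi$ on $[0,\infty)$ that vanishes near $0$ and whose second derivative has compact support. For such $\varphi$ put $c_\varphi=p\int_0^\infty\varphi(u)u^{-p-1}du$, and let
$$J(x,s)=\E_\mu\Bigl[t^{-2}\varphi''\bigl(M_s(B(x,Le^{-s}))/t\bigr)\,w_s(x)\int k(e^s(y-x))M_s(dy)\Bigr].$$

\begin{lem}\label{L.local}
Fix $L$ and $\varphi$. If $(s,m)$ is not typical, then $|J(x,s)|\le Cb(s,m,t)/m$. Uniformly in $\mu$, $x$ and typical $(s,m)$, as $t\to\infty$,
$$J(x,s)=\frac{H(s,m,t)}m\Bigl(p(p-1)c_\varphi\,e^{\xi h(x,x)}\Theta(\mu_{x,s})+o(1)\Bigr).$$
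\end{lem}

\begin{proof}[Proof of Theorem \ref{T.main}]
We show that, for every test function,
\begin{equation}\label{eq:claim1}
\lim_{L\to\infty}\limsup_{t\to\infty}\frac{|\E\varphi(M/t)-c_\varphi I_L(t)|}{T(t)}=0,
\end{equation}
and that, with $c,C$ independent of $L$,
\begin{equation}\label{eq:claim2}
cT(t)\le I_L(t)\le CT(t)\qquad\text{for large $L$ and $t\ge t_L$.}
\end{equation}
In Steps 1--3 the kernel is layered. Choose $R>1$ so that $\varphi''$ is supported in $[1/R,R]$.

{\it Step 1: upper bound.} Suppose $t/(2R)\le M_s\le2Rt$. For each cube $Q$, one of the sets $Q^0$ and $\mathbb R^d\setminus Q^0$ has mass greater than $t/(5R)$. Also $(M_s(Q)/t)^2\le C\min\{1,(M_s(Q)/t)^a\}$. By Lemma~\ref{L.cross} and the regular variation of $T$,
\begin{equation}\label{eq:apriori}
\int_{s_{n_0}}^\infty\E\Bigl[\frac{S_s}{t^2};\ \frac t{2R}\le M_s\le2Rt\Bigr]ds\le CN\Bigl(\frac t{5R}\Bigr)+CU_0\Bigl(\frac t{5R}\Bigr)\le CT(t).
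\end{equation}
For $s$ in a bounded interval, all moments of $M_s$ are bounded. Such an interval therefore contributes $O(t^{-p-1})=o(T(t))$ to the integrals below. Since $\varphi$ is Lipschitz, \eqref{eq:ito} gives
\begin{equation}\label{eq:expand}
\E\varphi(M/t)=o(T(t))+\frac{\gamma^2}2\int_{s_{n_0}}^\infty\E\Bigl[t^{-2}\varphi''(M_s/t)\iint k(e^s(x-y))M_s(dx)M_s(dy)\Bigr]ds .
\end{equation}
By \eqref{eq:S} and \eqref{eq:apriori}, the integral converges absolutely and $|\E\varphi(M/t)|\le CT(t)$.

{\it Step 2: localization.} Let $0<\epsilon<1/(2R)$, $\ell\ge0$ and $L\ge8\sqrt d\,2^\ell$. Write $B=B(x,Le^{-s})$. Then
$$|\varphi''(M_s/t)-\varphi''(M_s(B)/t)|\le C\epsilon\,1_{\{t/(2R)\le M_s\le2Rt\}}+C\,1_{\{M_s(B)\le Rt,\ M_s(B^c)>\epsilon t\}} .$$
By \eqref{eq:apriori}, the first term contributes at most $C\epsilon T(t)$ to \eqref{eq:expand}.

For the second term, let $Q,Q'\in\D_{n(s)}$ contain $x,y$, where $k(e^s(x-y))\ne0$. These cubes are equal or adjacent, and $Q^\ell\cup(Q')^\ell\subset B$. On the event in question, both cubes have mass at most $Rt$, and the complements of $Q^\ell$ and $(Q')^\ell$ have mass greater than $\epsilon t$. Using $M_s(Q)M_s(Q')\le M_s(Q)^2+M_s(Q')^2$ and $a<2$, we bound the contribution by
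$$C\epsilon^aU_\ell(\epsilon t)+o(T(t))\le\bigl(C2^{-\kappa\ell/2}\epsilon^{a-p}+o(1)\bigr)T(t).$$

After this replacement, the integral in \eqref{eq:expand} becomes $\E\int_{s_{n_0}}^\infty\int J(x,s)\mu(dx)ds$. By Lemmas~\ref{L.local}, \ref{L.typical} and \ref{L.regvar}, $\gamma^2/2$ times this quantity equals $c_\varphi I_L(t)+o(T(t))$. Letting $t\to\infty$, $L\to\infty$, $\ell\to\infty$ and $\epsilon\to0$, in that order, proves \eqref{eq:claim1}.

{\it Step 3: lower bound.} Lemmas~\ref{L.osc}(c) and \ref{L.typical} give
$$\int_{s_{n_0}}^\infty\sum_{Q\in\D_{n(s)}}\PP(M_s(Q)>t)\,ds\ge c_1T(t)$$
for some $c_1>0$. For $A>2$, splitting the total mass between $Q^0$ and its complement gives
\begin{align*}
\int_{s_{n_0}}^\infty\sum_{Q}\PP(M_s(Q)>t,\ M_s>At)\,ds&\le N(At/2)+A^aU_0(At/2)\\
&\le\bigl(CA^{a-p}+o(1)\bigr)T(t).
\end{align*}
Fix $A$ with $CA^{a-p}<c_1/2$, and take a convex test function with $\varphi''=1$ on $[1,A]$. By \eqref{eq:expand} and \eqref{eq:S}, $\E\varphi(M/t)\ge cT(t)$. Since $c_\varphi>0$, this bound, Step 1 and \eqref{eq:claim1} imply \eqref{eq:claim2}.

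{\it Step 4: general kernels.} Choose a constant $C_+>0$ such that the layered kernel $K^+=K^*_\infty+C_+$ satisfies $K^+\ge K+1$ near $\Lambda$. The function \eqref{eq:I} for $K$ is comparable to the one for $K^+$, uniformly in $L$ and $t$. This proves \eqref{eq:claim2} for $K$.

For $\epsilon<1$, let $K^\epsilon$ be given by Lemma~\ref{L.layer}. Write $M^+$ and $M^\epsilon$ for the masses associated with $K^+$ and $K^\epsilon$. Kahane's interpolation formula \cite{Kahane} (see \cite[Section 2.3]{Wong}) says the following. For continuous fields with covariances $(1-u)K_0+uK_1$ and chaos measures $M_{(u)}$,
$$\frac d{du}\E F(M_{(u)})=\frac{\gamma^2}2\E\Bigl[F''(M_{(u)})\iint(K_1-K_0)\,dM_{(u)}\,dM_{(u)}\Bigr].$$
In particular, $\E F$ increases with the covariance when $F$ is convex. Take a convex test function $\varphi_1$ with $\varphi_1(u)\ge u^2|\varphi''(u)|$. All kernels between $K$ and $K^\epsilon$ lie below $K^+$. We apply the formula to mollified fields and pass to the $L^1$ limit, obtaining
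$$|\E\varphi(M/t)-\E\varphi(M^\epsilon/t)|\le\frac{\gamma^2\epsilon}2\,\E\varphi_1(M^+/t)\le C\epsilon T(t),$$
where $C$ does not depend on $\epsilon$. Replacing $K$ by $K^\epsilon$ changes $I_L$ by a factor in $[e^{-\xi\epsilon},e^{\xi\epsilon}]$. Letting $\epsilon\to0$ proves \eqref{eq:claim1} for $K$.

{\it Step 5: conclusion.} For $\lambda>0$, the function $1_{(\lambda,\infty)}$ lies between two test functions whose constants $c_\varphi$ are arbitrarily close to $\lambda^{-p}$. Hence \eqref{eq:claim1} and \eqref{eq:claim2} give
$$\lim_{L\to\infty}\limsup_{t\to\infty}\Bigl|\frac{\PP(M>\lambda t)}{I_L(t)}-\lambda^{-p}\Bigr|=0 .$$
Together with \eqref{eq:claim2}, this implies all the assertions.
\end{proof}

\section{The case when $\mu$ is self-similar}\label{S.ss}

Let $F_1,\dots,F_N$, $N\ge2$, be contracting similarities with ratios $r_i$ and attractor $\Lambda\subset U$. Assume the open set condition: some nonempty open set contains its $N$ images, and these images are disjoint. Given positive weights $\omega_i$ with sum one, let $\mu=\sum_i\omega_iF_i\mu$ be the self-similar probability measure. Its dimension is $\dim\mu=\sum\omega_i\log\omega_i/\sum\omega_i\log r_i$.

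\begin{thm}\label{T.ss}
Suppose $\gamma^2<2\dim\mu$. Let $p>1$ solve
$$\sum_i\omega_i^p\,r_i^{-\gamma^2p(p-1)/2}=1,$$
and let $\mu_p$ be the self-similar probability measure whose weights are the terms of this sum. There is a constant $C_*\in(0,\infty)$, independent of $f$, such that
$$\PP(M>t)\sim C_*\Bigl(\int e^{\gamma^2p(p-1)f(x,x)/2}\mu_p(dx)\Bigr)t^{-p},\qquad t\to\infty .$$
\end{thm}

{\sc Remarks:} (i) No arithmetic condition on the ratios is needed, because the steps in the renewal equation below have a density. (ii) The diagonal of $f$ is averaged against $\mu_p$, which differs from $\mu$ unless $\omega_i=r_i^{\dim\mu}$ for all $i$.

\begin{proof}
For a word $v$, define $F_v,r_v,\omega_v$ by composition and multiplication, and put $\Lambda_v=F_v\Lambda$ and $\mu^v=\omega_vF_v\mu$. Let $\mathcal S(s)$ be the set of minimal words with $r_v\le e^{-s}$. Then $\mu=\sum_{v\in\mathcal S(s)}\mu^v$. By the open set condition, a ball of radius $Ce^{-s}$ meets boundedly many of these $\Lambda_v$ \cite{Hut}. Hence $\sum_{Q\in\D_n}\mu(Q)^\theta\asymp\sum_{v\in\mathcal S(s_n)}\omega_v^\theta$ for $\theta\ge1$. It follows that $\tau$ exists and solves $\sum_i\omega_i^\theta r_i^{-\tau(\theta)}=1$. Since $\tau'(1+)=\dim\mu$, Assumption A holds.

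Fix $L$. For a measure $\sigma$ and a bounded function $g$, let $\I_g[\sigma](t)$ be the double integral in \eqref{eq:I}, with $\sigma$ in place of $\mu$ and $g(x)$ in place of $e^{\xi h(x,x)}$. We first show that, for each fixed $n$ and all $\theta$ near $p$,
\begin{equation}\label{eq:split}
\Bigl|\I_g[\mu](t)-\sum_{|w|=n}\I_g[\mu^w](t)\Bigr|\le Ct^{-\theta},\qquad t>0 .
\end{equation}
Let $O_s$ be the set of $x\in\Lambda$ for which $B(x,Le^{-s})$ meets two different pieces $\Lambda_w$ with $|w|=n$. Outside $O_s$ the contributions cancel. By Markov's inequality, the left side of \eqref{eq:split} is at most
\begin{equation}\label{eq:overlap}
Ct^{-\theta}\int_0^\infty e^{\xi(\theta)s}\int_{O_s}m^{\theta-1}\mu(dx)\,ds .
\end{equation}
For large $s$, call $v\in\mathcal S(s)$ \emph{bad} if $\Lambda_v$ is within distance $2Le^{-s}$ of a piece $\Lambda_{w'}$, where $|w'|=n$ and $w'$ is not a prefix of $v$. If $x\in O_s$, every $v\in\mathcal S(s)$ whose piece meets $B(x,Le^{-s})$ is bad. So the inner integral in \eqref{eq:overlap} is at most $C\sum_{v\text{ bad}}\omega_v^\theta$.

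By Schief's theorem \cite{Schief}, the open set $O$ in the open set condition can be chosen to meet $\Lambda$. Then $\Lambda\subset\overline O$, and $\Lambda_{w_0}\subset O$ for some word $w_0$. If $v=wuw_0u'$ with $|w|=n$, then $\Lambda_v$ is at distance at least $cr_{wu}$ from the complement of $F_wO$. That complement contains all the other pieces of level $n$. Thus a bad word avoids $w_0$ in its positions $n+1,\dots,\lfloor cs\rfloor$. For independent letters with probabilities $\omega_i^pr_i^{-\xi}$, this has probability at most $Ce^{-cs}$. Since $\omega_v\ge ce^{-Cs}$ and $r_v\asymp e^{-s}$,
$$e^{\xi(\theta)s}\sum_{v\text{ bad}}\omega_v^\theta\le Ce^{C|\theta-p|s}\sum_{v\text{ bad}}\omega_v^pr_v^{-\xi}\le Ce^{(C|\theta-p|-c)s}.$$
This proves \eqref{eq:split}.

Put $R=\I_1[\mu]$ and $C_w=\omega_wW_{\log(1/r_w)}$. Scaling and the orthogonal invariance of $\Theta$ give
\begin{equation}\label{eq:scale}
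\I_1[\mu^w](t)=\E R(t/C_w)+O(t^{-\theta}),\qquad t>0,\ \theta\ge1,
\end{equation}
where the error comes from the scales $s<\log(1/r_w)$. Therefore
$$R(t)=\sum_i\E R(t/C_i)+e(t),$$
where $e$ is continuous and $|e(t)|\le C\min(t^{-p-\epsilon},t^{-p+\epsilon})$ for some $\epsilon>0$.

We now argue as in \cite{Goldie,JOC}. The function $\Psi(\theta)=\sum_i\E C_i^\theta$ is strictly convex and equals one at $1$ and at $p$. So $\Psi<1$ on $(1,p)$ and $\Psi'(p)>0$. For $1<\theta<p$, Markov's inequality gives $R(t)\le Ct^{-\theta}$. Hence $\sum_{|w|=n}\E R(t/C_w)\le Ct^{-\theta}\Psi(\theta)^n\to0$. Iterating the equation, we find that $e^{py}R(e^y)$ is the convolution of $e^{py}e(e^y)$ with the renewal measure of the probability law
$$\sum_i\E[C_i^p;\ \log C_i\in dy].$$
This law has a density and mean $\Psi'(p)>0$, and $e^{py}e(e^y)$ is directly Riemann integrable. By the key renewal theorem on the line \cite{AMN}, $t^pR(t)$ is bounded on $(0,\infty)$ and converges to a constant $c_L$.

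By \eqref{eq:scale} and dominated convergence, $t^p\I_1[\mu^w](t)\to c_L\omega_w^pr_w^{-\xi}$. Apply \eqref{eq:split} with $g(x)=e^{\xi h(x,x)}$ and $\theta>p$. Since the oscillation of $g$ on the pieces of level $n$ tends to zero as $n\to\infty$, we obtain
$$t^pI_L(t)\longrightarrow\xi\,c_L\,e^{\xi c_k}\int e^{\xi f(x,x)}\mu_p(dx).$$

It remains to check positivity. To each word $w$ assign a dyadic cube $Q$ meeting $\Lambda_w$, with side in $(r_w/2,r_w]$ and $\mu(Q)\ge c\omega_w$. Each cube is assigned to boundedly many words. Hence $T(t)\ge c\sum_w\PP(C_w>Ct)$. By the same renewal theorem, $t^p\sum_w\PP(C_w>t)\to1/(p\Psi'(p))$. Thus $T(t)\ge ct^{-p}$, and \eqref{eq:claim2} shows that $c_L$ is bounded away from zero for large $L$. Theorem~\ref{T.main} now implies that $\xi c_Le^{\xi c_k}$ converges to a constant $C_*\in(0,\infty)$, and gives the stated asymptotics.
\end{proof}

\section{The case when $\mu$ is the Brownian occupation measure}\label{S.bm}

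Let $d=2$, and let $D$ be a bounded domain with $\Lambda=\overline D\subset U$. Let $\mu$ be the occupation measure of a standard Brownian motion, independent of $X$, started at $x_0\in D$ and killed on leaving $D$. Let $G_D$ be the Green function, normalized so that $\E\mu(dx)=G_D(x_0,x)dx$. Then $M$ is the exit time of Liouville Brownian motion from $D$.

\begin{thm}\label{T.lbm}
Let $0<\gamma<2$ and $p=4/\gamma^2$. As $t\to\infty$,
$$\PP(M>t)\sim p\Bigl(\frac p{2(p-1)}\Bigr)^{p-1}\Bigl(\frac{\Gamma(1/p)}{\Gamma(1-1/p)}\Bigr)^p\Bigl(\int_DG_D(x_0,x)e^{2(p-1)f(x,x)}dx\Bigr)\frac{(\log t)^{p-1}}{t^p}.$$
\end{thm}

{\sc Remarks:} (i) The probability is over both the field and the path. (ii) The theorem applies to a Gaussian free field on any domain containing $\overline D$. (iii) In particular, $\E M^\theta<\infty$ for $\theta>0$ exactly when $\theta<4/\gamma^2$.

\medskip
We compare $\mu$ with Lebesgue measure by means of the next lemma, proved in Section~\ref{ss:proofs6}. Put $\beta=2-\gamma^2/2=2(p-1)/p$, and note that $\xi=2(p-1)$.

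\begin{lem}\label{L.flat}
Let $\mu$ be any planar measure satisfying Assumption A with $p=4/\gamma^2$. Let $j\in\{0,1\}$, let $L$ be large, and put $\nu_s=s^{-j}e^{2s}m\,\mu_{x,s}$. Suppose that, under the finite measure $\E\int\mu(dx)(\cdot)$, the pair $(x,\nu_s)$ converges in distribution to $(x,\nu)$ as $s\to\infty$, and that $|\nu_s|$ has bounded $p$th moment for $s\ge1$. Let $\langle\cdot\rangle$ denote integration against the limit distribution. If $\langle\Theta(\nu)\rangle>0$, then
$$I_L(t)\sim\frac\xi{p\beta}\,\bigl\langle e^{\xi h(x,x)}\Theta(\nu)\bigr\rangle\Bigl(\frac{\log t}\beta\Bigr)^{j(p-1)}t^{-p}.$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{T.lbm}]
Let $\lambda_L$ be Lebesgue measure on $B(0,L)$. First take Lebesgue measure on the disc $\mathcal O$ of radius $1/2$, and the kernel $-\log|x-y|$ on the unit disc. The main theorem of \cite{RV} states that the tail of this chaos is asymptotic to $\frac{p-1}p\bar R\,|\mathcal O|\,t^{-p}$, where
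$$\bar R=-\frac{(\pi l)^{p-1}}{p-1}\,\frac{\Gamma(1/p-1)}{\Gamma(1-1/p)\Gamma(p-1)},\qquad l=\frac{\Gamma(1/p)}{\Gamma(1-1/p)} .$$
Lemma~\ref{L.flat} applies with $j=0$ and $\nu=\lambda_L$. So Theorem~\ref{T.main} gives
\begin{equation}\label{eq:RV}
\lim_{L\to\infty}\frac\xi{p\beta}\,e^{\xi c_k}\Theta(\lambda_L)=\frac{p-1}p\bar R=\frac{\pi^{p-1}l^p}{\Gamma(p)} .
\end{equation}

Now let $\mu$ be the occupation measure. Its total mass has all moments. Kac's moment formula \cite{FP} says that $\E\mu^{\otimes(n+1)}$ has density equal to the sum of
$$G_D(x_0,y_0)G_D(y_0,y_1)\cdots G_D(y_{n-1},y_n)$$
over the $(n+1)!$ orderings of the points. We have $G_D(y,y')=\pi^{-1}\log(1/|y-y'|)+O(1)$ locally uniformly in $D$, and the corresponding upper bound holds on all of $D$. Take $j=1$, and let $g$ and $\chi$ be continuous functions on $\overline D$ and $B(0,L)$. In each ordering, use $y_0$ as the outer variable and rescale the other $n$ points around it by $e^s$. The last $n$ factors, divided by $s$, tend to $1/\pi$, and their product has an integrable majorant. Dominated convergence yields
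$$\E\int g(x)\Bigl(\int\chi\,d\nu_s\Bigr)^n\mu(dx)\longrightarrow(n+1)!\Bigl(\frac1\pi\int\chi\,d\lambda_L\Bigr)^n\int_Dg(x)G_D(x_0,x)\,dx .$$
The same majorant shows that all moments of $|\nu_s|$ are bounded for $s\ge1$. The numbers $(n+1)!$ are the moments of a variable $Z$ with density $ze^{-z}$, and they determine its law. By the method of moments and the Cram\'er--Wold device, $(x,\nu_s)$ converges to $(x,Z\lambda_L/\pi)$. Here $x$ has distribution $G_D(x_0,x)dx$ and $Z$ is independent of $x$.

The moment bounds with $L=2$ give $\E\sum_{Q\in\D_n}\mu(Q)^\theta\le C(n4^{-n})^{\theta-1}$ for $\theta>1$ and $n\ge2$. H\"older's inequality gives the lower bound $c4^{-n(\theta-1)}$. Thus $\tau(\theta)=2(\theta-1)$, and Assumption A holds with $p=4/\gamma^2$.

Finally, $\Theta(Z\lambda_L/\pi)=(Z/\pi)^{p-1}\Theta(\lambda_L)$ and $\E Z^{p-1}=\Gamma(p+1)$. Lemma~\ref{L.flat}, Theorem~\ref{T.main} and \eqref{eq:RV} give the stated asymptotics, with numerical constant
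$$\frac{\pi^{p-1}l^p}{\Gamma(p)}\cdot\frac{\Gamma(p+1)}{(\pi\beta)^{p-1}}=p\,\beta^{1-p}\,l^p.\qedhere$$
\end{proof}

\section{Proofs}\label{S.proofs}

The three subsections below contain the proofs of the lemmas in Sections~\ref{S.moments}, \ref{S.general} and \ref{S.bm}, in that order.

\subsection{Lognormal sums and moments}\label{ss:proofs3}

We repeatedly use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\sum_iu_i^\theta\le\Bigl(\sum_iu_i\Bigr)^{\frac{r-\theta}{r-1}}\Bigl(\sum_iu_i^r\Bigr)^{\frac{\theta-1}{r-1}},\qquad u_i\ge0,\quad1<\theta<r,
\end{equation}
and its version with expectations.

\begin{proof}[Proof of Lemma \ref{L.typical}]
(a) For $1<\theta<p$, \eqref{eq:holder} and Assumption A give
$$e^{\xi(\theta)s_n}\E\sum_{Q\in\D_n}\mu(Q)^\theta\le\exp\bigl(-\gamma^2(\theta-1)(p-\theta)s_n/2+o(n)\bigr).$$
This is summable, so Markov's inequality gives $T(t)\le C_\theta t^{-\theta}$.

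For the lower bound, take $\theta$ near $p$ at which the concave function $\tau$ is differentiable. Put $\alpha=\tau'(\theta)$ and $\beta_\theta=\gamma^2(\theta-\frac12)-\alpha$. The expressions whose limit defines $\tau$ are concave on $[1,\infty)$ and tend to zero at $1$. Therefore $\alpha\le\tau(\theta)/(\theta-1)$, and $\liminf_{\theta\to p}\beta_\theta\ge\gamma^2(p-1)/2>0$.

Fix a small $\epsilon>0$ and write $s=s_n$. Comparison with the exponents $\theta\pm u$, for small $u$, shows that the cubes with $|s^{-1}\log\mu(Q)+\alpha|>\epsilon$ contribute an exponentially small fraction of $\E\sum_Q\mu(Q)^\theta$. So the expected number of cubes with $\mu(Q)\ge e^{-(\alpha+\epsilon)s}$ is at least $\exp\{s(\theta\alpha-\theta\epsilon-\tau(\theta)-o(1))\}$.

Choose the least $n$ with $(\beta_\theta-\epsilon)s\ge\log t$. For each of these cubes,
$$H(s,\mu(Q),t)\ge\PP(\mathcal N>\gamma\theta\sqrt s)=e^{-\gamma^2\theta^2s/2+o(s)}.$$
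Since $\theta\alpha-\gamma^2\theta^2/2=\xi(\theta)-\theta\beta_\theta$, we obtain
$$\liminf_{t\to\infty}\frac{\log T(t)}{\log t}\ge\frac{-\theta\beta_\theta+\xi(\theta)-\tau(\theta)-\theta\epsilon}{\beta_\theta-\epsilon}.$$
The right side tends to $-p$ as $\epsilon\to0$ and then $\theta\to p$.

(b) The first inequality is Markov's. For the second, take $\theta=p+1$ if $s<c_0\log t$. Otherwise take $\theta=p+\zeta$ if $q>p+\zeta$, and $\theta=p-\zeta$ if $q<p-\zeta$. The bound then follows from the identity
$$(m/t)^\theta e^{\xi(\theta)s}=(m/t)^pe^{\xi s}\exp\Bigl\{\frac{\gamma^2s}2\bigl((\theta-q)^2-(p-q)^2\bigr)\Bigr\}.$$

(c) First fix $\zeta$. Since $\E|\mu|^{p+1}<\infty$, the scales $s_n<c_0\log t$ contribute $O(t^{-p-1/2})$ to the sum. By Assumption A, the other scales contribute at most
$$t^{-p}\sum_{s_n\ge c_0\log t}e^{-\gamma^2\zeta^2s_n/2+o(n)}=O(t^{-p-c}).$$
The same bounds hold for the integral, because $\int m^{\theta-1}d\mu\le C_L\sum_{Q\in\D_{n(s)}}\mu(Q)^\theta$ for $\theta\ge1$. By (a), these quantities are $o(T(t))$ for each fixed $\zeta$. A diagonal argument gives $\zeta(t)$.
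\end{proof}

\begin{proof}[Proof of Lemma \ref{L.regvar}]
Fix $\lambda>0$. By \eqref{eq:q} and the Gaussian tail asymptotics, $H(s,m,\lambda t)/H(s,m,t)\to\lambda^{-p}$ uniformly over the pairs that are typical for $t$. For the other pairs, $H(s,m,\lambda t)\le C_\lambda b(s,m,t)$. Lemma~\ref{L.typical}(c) now gives $T(\lambda t)\sim\lambda^{-p}T(t)$.

The first sum in the statement equals $\int_0^\infty\Phi'(u)T(ut)\,du$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, there is $t_0$ such that
$$T(ut)\le CT(t)\max(u^{-p-\eta/2},u^{-p+\eta/2})\qquad\text{for }t,ut\ge t_0 .$$
So the range $u\ge t_0/t$ contributes at most $CT(t)$. By Lemma~\ref{L.typical}(a), the remaining range contributes $O(t^{-p-\eta})$.

For the last bound, use $H(s,m,t)\le\E_\mu\Phi(mW_s/t)$. If $x\in Q\in\D_{n(s)}$, then $B(x,Le^{-s})$ lies in a union $Q^+\supset Q$ of at most $C_L$ cubes of $\D_{n(s)}$. Since $\Phi(u)/u$ is increasing,
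$$\int_Q\frac{\Phi(\lambda m)}m\,\mu(dx)\le\Phi(\lambda\mu(Q^+))\le C_L\sum_{Q'\subset Q^+}\Phi(\lambda\mu(Q')).$$
By \eqref{eq:Phi}, replacing $W_s$ by $W_{s_n}$ costs a bounded factor. The first bound completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.osc}]
Write $y=x+e^{-s}z\in\Lambda$ with $|z|\le L$. Put
$$G=X_s(x),\qquad\sigma^2=\E G^2=s+h(x,x),\qquad V_{x,s}(z)=-\E[(X_s(y)-G)G],$$
$$\Delta(z)=X_s(y)-G+V_{x,s}(z)G/\sigma^2 .$$
The field $\Delta$ is independent of $G$, and $\Delta(0)=0$. Since $k$ and $h$ are smooth and symmetric, $|V_{x,s}|\le C$ and $\E(\Delta(z)-\Delta(z'))^2\le C|z-z'|^2$. By Dudley's bound and Gaussian concentration, all exponential moments of $\Delta^*=\sup|\Delta|$ are bounded uniformly in $x$ and $s$. Moreover,
\begin{equation}\label{eq:regress}
\log\frac{w_s(y)}{w_s(x)}=\gamma\Delta(z)-\gamma V_{x,s}(z)\frac G{\sigma^2}+O(e^{-s}).
\end{equation}
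The absolute value of this expression is at most $\gamma\Delta^*+C+C|G|/s$.

By \eqref{eq:Phi} and independence,
$$\E\Phi(\lambda\overline w)\le C\,\E\bigl[\Phi(\lambda w_s(x))(e^{CG/s}+e^{-CG/s})\bigr].$$
Weighting by $e^{\pm CG/s}$ has bounded total mass and shifts $G$ by a bounded amount. Also $|\sigma^2-s_n|\le C$. So (a) follows from \eqref{eq:Phi}. The same argument with a power in place of $\Phi$ proves (b).

For (c), put $q=q(s_n,m,t)$ and $g_0=\gamma qs_n$. Choose $C_1$ with $\PP(\Delta^*\le C_1)\ge1/2$. For a large constant $C_2$, \eqref{eq:regress} shows that $m\underline w>t$ on the event
$$\{\Delta^*\le C_1,\ g_0+C_2\le G\le g_0+C_2+1\},$$
once $t$ is large. Since $q\to p$, this event has probability at least $cs^{-1/2}e^{-\gamma^2q^2s_n/2}\ge cH(s_n,m,t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.moments}]
Write $\rho=\rho(P)$, and let $Q$ range over the cubes of $\D_{j+i}$ contained in $P$. For $\theta\in\{a,a_1\}$, Minkowski's inequality gives $\E_\mu M^j_s(Q)^\theta\le C2^{\xi(\theta)i}\mu(Q)^\theta$. By \eqref{eq:holder} and the definition of $\rho$,
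$$2^{\xi(\theta)i}\sum_Q\mu(Q)^\theta\le\rho^\theta\,2^{-i(\theta-1)(\gamma^2(p-\theta)/2-\delta/(p-1))}\le\rho^\theta\,2^{-i\gamma^2(\theta-1)(p-\theta)/4}.$$
Thus $v(s):=\sum_Q\E_\mu M^j_s(Q)^\theta\le C2^{-\kappa i}\rho^\theta$ for some $\kappa>0$. With $\theta=a$, this is the first assertion.

By Jensen's inequality, it suffices to prove the second assertion for $\theta=a_1$. We may assume $\mu(P)>0$. Let $y(s)=\E_\mu M^j_s(P)^\theta$. As in \eqref{eq:ito} and \eqref{eq:S},
$$y'(s)\le C\,\E_\mu\Bigl[M^j_s(P)^{\theta-2}\sum_QM^j_s(Q)^2\Bigr].$$
If $\theta\le2$, the right side is at most $Cv(s)$. If $\theta>2$, then \eqref{eq:holder} and H\"older's inequality bound it by $Cy^{(\theta-2)/(\theta-1)}v^{1/(\theta-1)}$, so that $(y^{1/(\theta-1)})'\le Cv^{1/(\theta-1)}$. In both cases, integration from $y(s_j)=\mu(P)^\theta\le\rho^\theta$ gives $y(s)\le C\rho^\theta$.

For the last assertion, note that $\sum_n2^{(\xi-\delta)n}\sum_{Q\in\D_n}\mu(Q)^p$ has finite mean. So the supremum defining $\rho$ is a.s.\ attained at some $i$. At this level there are $2^{di}$ subcubes. Those with $\mu(Q)^p<\frac12\rho^p2^{-(\xi+d)i}$ contribute at most half of $\rho^p$. The others satisfy $c2^{-Ci}\le\mu(Q)/\rho\le1$. Hence
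$$\sum_Q\Phi(\mu(Q)/\rho)\ge c\,2^{-(\xi-\delta)i-C\eta i}.$$
Next, $\Phi(u)=u^pe^{-\eta|\log u|}$. Jensen's inequality under the law tilted by $W_{s_i}^p$ gives $\E\Phi(W_{s_i})\ge c\,2^{\xi i-C\eta i}$. The constants $C$ in these exponents do not depend on $\eta$.

Now $W_{s_{j+i}}$ has the law of a product of independent copies of $W_{s_j}$ and $W_{s_i}$. By \eqref{eq:Phi},
$$\sum_Q\E_\mu\Phi\bigl(\mu(Q)W_{s_{j+i}}/t\bigr)\ge c\,2^{(\delta-2C\eta)i}\,\E_\mu\Phi(\rho W_{s_j}/t).$$
Fix $\eta$ so that $2C\eta\le\delta/2$. Then
$$\E_\mu\Phi(\rho(P)W_{s_j}/t)\le C\sum_{i\ge0}2^{-\delta i/2}\sum_{Q\in\D_{j+i},\,Q\subset P}\E_\mu\Phi\bigl(\mu(Q)W_{s_{j+i}}/t\bigr).$$
Sum over $P$ and $j$, take expectations, and apply Lemma~\ref{L.regvar}.
\end{proof}

\subsection{The case of a general measure}\label{ss:proofs4}

\begin{proof}[Proof of Lemma \ref{L.cross}]
If $M_s(Q^0)>t$, then one of the $3^d$ cubes in $Q^0$ has mass greater than $3^{-d}t$. So the bound on $N(t)$ follows from $1_{\{u>1\}}\le\Phi(u)$ and Lemmas~\ref{L.osc}(a) and \ref{L.regvar}.

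For the bound on $U_\ell$, consider only cubes that meet $\Lambda$. For $P\in\D_j$, let $\mathcal L(P)$ consist of the cubes $P'\in\D_j$ that are neither equal nor adjacent to $P$. When $j>n_0$, require also that the parents of $P$ and $P'$ be equal or adjacent. This relation is symmetric, $\mathcal L(P)$ has boundedly many elements, and $P\cup P'$ has diameter at most $C2^{-j}$.

Let $Q\in\D_n$ have ancestors $P_j\in\D_j$. The set $\Lambda\setminus Q^\ell$ is covered by the cubes in $\mathcal L(P_j)$, $n_0\le j\le n-\ell$. To see this, take the first level $j\ge n_0$ at which the cube of a given point is neither equal nor adjacent to $P_j$. Consequently, if $M_s(\mathbb R^d\setminus Q^\ell)>t$, then
$$M_s(P')>ct(i+1)^{-2}\qquad\text{for some }i=n-j\ge\ell\text{ and }P'\in\mathcal L(P_j).$$

Fix $j$, $i$, $P\in\D_j$, $P'\in\mathcal L(P)$, and $s$ with $n(s)=j+i$. Condition on $\mu$ and $X_{s_j}$. Let $\overline w$ be the supremum of $w_{s_j}$ on $(P\cup P')\cap\Lambda$. On this set $M_s\le\overline wM^j_s$. The cubes $P$ and $P'$ are at distance at least $2^{-j}$, so the restrictions of $M^j_s$ to them are conditionally independent.

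Let $\theta$ be either $p-\eta$ or $p+\eta$. Then $0<\theta-a\le a_1$. By Markov's inequality and Lemma~\ref{L.moments}, the conditional expectation of
$$\sum_{Q\in\D_{j+i},\,Q\subset P}(M_s(Q)/t)^a\;1_{\{M_s(P')>ct(i+1)^{-2}\}}$$
is at most
$$C(i+1)^{2p}\Bigl(\frac{\overline w}t\Bigr)^\theta\sum_Q\E_\mu M^j_s(Q)^a\;\E_\mu M^j_s(P')^{\theta-a}\le C(i+1)^{2p}2^{-\kappa i}\Bigl(\frac{\overline w\rho_*}t\Bigr)^\theta,$$
where $\rho_*=\max(\rho(P),\rho(P'))$. Choosing the better value of $\theta$ replaces the last factor by $\Phi(\overline w\rho_*/t)$. Now take expectations, using Lemma~\ref{L.osc}(a), and sum:
$$U_\ell(t)\le C\sum_{i\ge\ell}(i+1)^{2p}2^{-\kappa i}\sum_j\sum_{P\in\D_j}\E\Phi(\rho(P)W_{s_j}/t).$$
By Lemma~\ref{L.moments}, this is at most $C2^{-\kappa\ell/2}T(t)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.local}]
Use the notation in the proof of Lemma~\ref{L.osc}, and put
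$$v=\log\frac{mw_s(x)}t,\qquad A=\int\frac{w_s(x+e^{-s}z)}{w_s(x)}\,\mu_{x,s}(dz).$$
Let $A'\le A$ be the same integral with the additional factor $k(z)$. Then
\begin{equation}\label{eq:J}
mJ(x,s)=\E_\mu\bigl[e^{2v}A'\varphi''(e^vA)\bigr].
\end{equation}
The integrand vanishes unless $1/R\le e^vA\le R$. In that case $e^{2v}A'\le R^2\overline w/\underline w$ and $m\overline w\ge t/R$. By Lemma~\ref{L.osc}(b),
$$|mJ|\le C(m/t)^\theta e^{\xi(\theta)s}\qquad\text{for all }0\le\theta\le p+1 .$$
Lemma~\ref{L.typical}(b) gives the first assertion.

For the second, it suffices to consider a sequence of typical configurations with $t\to\infty$, along which $x$ converges and $\mu_{x,s}$ converges weakly to some $\nu$. Uniformly for $|z|,|z'|\le L$,
$$\E X_s(x+e^{-s}z)X_s(x+e^{-s}z')=s+h(x,x)-V(z-z')+o(1).$$
Hence $V_{x,s}\to V$ uniformly, and the covariance of $\Delta$ converges to that of $Y$. The increment bound gives tightness in $C(B(0,L))$. By Skorokhod's representation, we may assume that $\Delta\to Y$ uniformly, a.s.

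The variable $v$ is Gaussian and independent of $\Delta$. With $h=h(x,x)$, its density is
$$n(v)=(2\pi\gamma^2\sigma^2)^{-1/2}\exp\Bigl\{-\frac{(v+\gamma^2(qs+h/2))^2}{2\gamma^2\sigma^2}\Bigr\}.$$
Since $(qs+h/2)^2/(s+h)=q^2s-hq(q-1)+O(1/s)$, comparison with \eqref{eq:q} gives
$$n(0)\sim p\,e^{\xi h}H(s,m,t),\qquad\frac{n(v)}{n(0)}\to e^{-pv},\qquad\frac{n(v)}{n(0)}\le e^{C|v|}.$$
For fixed $v$ we have $G/\sigma^2=\gamma q+O((1+|v|)/s)\to\gamma p$. By \eqref{eq:regress},
$$A\to A_\infty=\int\mathcal E\,d\nu,\qquad A'\to A'_\infty=\int k\,\mathcal E\,d\nu .$$
Also $|\log A|\le\gamma\Delta^*+C+C|v|/s$. So for large $s$, $\varphi''(e^vA)\ne0$ forces $|v|\le C(1+\Delta^*)$. Therefore
$$|e^{2v}A'\varphi''(e^vA)|\,\frac{n(v)}{n(0)}\le e^{C(1+\Delta^*)}1_{\{|v|\le C(1+\Delta^*)\}}.$$
The exponential moments of $\Delta^*$ are bounded, so we can pass to the limit in \eqref{eq:J}:
$$\frac{mJ(x,s)}{n(0)}\to\E\int_{-\infty}^\infty e^{(2-p)v}A'_\infty\varphi''(e^vA_\infty)\,dv=\Theta(\nu)\int_0^\infty u^{1-p}\varphi''(u)\,du .$$
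Two integrations by parts show that the last integral is $(p-1)c_\varphi$. Since $\Theta(\mu_{x,s})\to\Theta(\nu)$, the lemma follows.
\end{proof}

\subsection{The case when $\mu$ is the Brownian occupation measure}\label{ss:proofs6}

\begin{proof}[Proof of Lemma \ref{L.flat}]
Let $g_s$ be the centered normal density with variance $\gamma^2s$. By \eqref{eq:q}, uniformly over typical pairs,
$$H(s,m,t)\sim p^{-1}(m/t)^pe^{\xi s}\,g_s\bigl(\log(t/m)-\gamma^2(p-\tfrac12)s\bigr).$$
On the other pairs with $s\ge c_0\log t$, both sides are at most $Cb(s,m,t)$. The resulting errors are $o(T(t))$, which is $o(I_L(t))$ by \eqref{eq:claim2}. Substituting $m=s^je^{-2s}|\nu_s|$ and using the homogeneity of $\Theta$, we get
$$t^pI_L(t)\sim\frac\xi p\int_{c_0\log t}^\infty s^{j(p-1)}\,\E\int e^{\xi h(x,x)}\Theta(\nu_s)\,g_s\bigl(\log t-\beta s-\log(s^j|\nu_s|)\bigr)\mu(dx)\,ds .$$
Recall that $\Theta(\nu_s)\le C|\nu_s|^{p-1}$ and that $|\nu_s|$ has bounded $p$th moment. So the part where $|\log|\nu_s||>s^{1/4}$ contributes at most $C\int_{c_0\log t}^\infty s^{p-1}e^{-cs^{1/4}}ds=o(1)$.

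On the remaining part, $\log(s^j|\nu_s|)=O(s^{1/4})$. Put $s=\beta^{-1}\log t+y\sqrt{\log t}$. Then $\sqrt{\log t}\,g_s(\cdots)$ converges to $g_{1/\beta}(\beta y)$ and is bounded by $Ce^{-c|y|}$. Also $s/\log t\le C(1+|y|)$. By weak continuity and uniform integrability,
$$\E\int e^{\xi h(x,x)}\Theta(\nu_s)\,\mu(dx)\to\bigl\langle e^{\xi h(x,x)}\Theta(\nu)\bigr\rangle .$$
Since $\int g_{1/\beta}(\beta y)\,dy=1/\beta$, dominated convergence completes the proof.
\end{proof}

\end{document}
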